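\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\fD}{{\mathfrak D}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bfn}{{\mathbf n}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Cell}{{\mathcal C}ell}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\SPL}{\mathrm{SPL}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\PSh}{\mathrm{PSh}}
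\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\br}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Quinn spectra and algebras over PL bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laures and McClure showed that the Quinn spectrum of a commutative ad theory
is equivalent to a commutative ring spectrum. We show that it is an $E_\infty$
algebra over the oriented PL bordism spectrum $M\SPL$, and that Quinn's
construction is an equivalence from the homotopy theory of commutative ad
theories to that of all $E_\infty$ algebras over $M\SPL$. We also show that
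multiplicative ad theories are equivalent to associative $M\SPL$-algebras, and
that ad theories are equivalent to $M\SPL$-modules.
\end{abstract}
\maketitle

\section{Introduction}

Quinn's machine \cite{Q} turns a suitable notion of ``object with boundary''
into a spectrum whose homotopy groups are bordism groups. In \cite{LM1},
Laures and McClure axiomatized its input under the name {\it ad theory}. They
attached a symmetric spectrum $\bM(A)$ to each ad theory $A$ and made it a ring
spectrum when $A$ is multiplicative. In \cite[Theorem 1.1]{LM2} they proved
that, when $A$ is commutative, this ring spectrum is weakly equivalent to a
commutative one.

In this paper we determine exactly what the machine produces. Write $\Ad$,
$\Ad^{\mathrm{mult}}$ and $\Ad^{\mathrm{comm}}$ for the categories of ad
theories, multiplicative ad theories and commutative ad theories, with strict
morphisms. Let $W$ be the class of morphisms which induce isomorphisms of
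bordism groups, and let $[W^{-1}]$ denote localization in the sense of
$\infty$-categories. Let $\bM_\SPL$ be the spectrum of the ad theory of
oriented PL manifolds, with the $E_\infty$ structure that comes from the
Cartesian product (Sections \ref{products} and \ref{PL}). Our main result is

\begin{thm}
\label{main}
The functor $\bM$ lifts to equivalences of $\infty$-categories
\begin{align*}
\Ad[W^{-1}]&\simeq \Mod(\bM_\SPL),\\
\Ad^{\mathrm{mult}}[W^{-1}]&\simeq \Alg_{E_1}(\Mod(\bM_\SPL)),\\
\Ad^{\mathrm{comm}}[W^{-1}]&\simeq \Alg_{E_\infty}(\Mod(\bM_\SPL)).
\end{align*}
In the last two cases the underlying associative ring spectrum is the one
constructed in \cite[Theorem 18.5]{LM1}.
\end{thm}

This strengthens \cite[Theorem 1.1]{LM2} in three ways. First, the $E_\infty$
ring of a commutative ad theory has a canonical $E_\infty$ orientation by PL
bordism, even if the theory has nothing to do with manifolds. Second, every
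$E_\infty$ ring with such an orientation occurs, with no connectivity or
finiteness hypothesis. Third, all maps of oriented rings, and all higher
homotopies between them, are accounted for by zig-zags of strict morphisms.
The construction is also natural for non-strict morphisms and invertible
2-morphisms, a matter left open in \cite{LM2}; see Remark \ref{natural}.

We also identify the ground ring. The following is the PL counterpart of
\cite[Theorem 1.2]{LM2}.

\begin{thm}
\label{thom}
$\bM_\SPL$ is equivalent, as an $E_\infty$ ring, to the Thom spectrum $M\SPL$.
\end{thm}

\begin{cor}
A spectrum comes from an ad theory if and only if it admits an $M\SPL$-module
structure. An $E_\infty$ ring comes from a commutative ad theory if and only if
it receives an $E_\infty$ map from $M\SPL$.
\end{cor}

\begin{remark}
Every $M\mathrm{SO}$-module is 2-locally a wedge of Eilenberg--Mac\,Lane spectra
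\cite{TW}. So this splitting, which is well known for L-theory, holds for the
spectrum of every ad theory. In particular no ad theory represents framed,
spin or complex bordism, or real or complex K-theory.
\end{remark}

The proofs do not use the theorems of \cite{LM2}, and we do not compare our
$E_\infty$ structure with the particular bar construction used there.

The closest earlier work is as follows. Buoncristiano, Rourke and Sanderson
\cite{BRS} described PL cobordism by mock bundles and represented homology
theories by manifolds with singularities; we use their techniques of
amalgamation and dual cells. Baas and Laures \cite{BL} constructed ad theories
with singularities, whose spectra are modules over a given Quinn spectrum.
Kudryashov \cite{Ku} characterized Quinn's bordism spaces by a universal
property. In the smooth category, modules over Thom spectra have been
described by flow categories (Abouzaid and Blumberg \cite{AB}, Hedenlund and
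Oldervoll \cite{HO}) and, symmetric monoidally, by sheaves with transfers
(Blakey and Keenan \cite{BK}). As in \cite{AB} and \cite{BK}, we construct a
stable category with a compact generator and then compute its endomorphisms.
The computation follows the pattern of Quillen's universal property of
cobordism \cite{Qu}, but here the transfers are not part of the given structure
and have to be extracted from the reindexing axiom. The form of Theorem
\ref{main} is modeled on the theorem of Thomason \cite{Th} and Mandell
\cite{Ma} that permutative categories model connective spectra. We know of no
earlier description of the homotopy theory of ad theories.

The paper is organized as follows. Section \ref{conv} recalls the definitions.
In Section \ref{shapes} we view an ad theory as a presheaf on a category of
based chain complexes, called shapes. In Section \ref{local} we localize these
presheaves to obtain a category of modules, and in Section \ref{products} we
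show that this localization is Quinn's construction, compatibly with products.
Section \ref{PL} contains the key step, the identification of the ground ring
with PL bordism. In Section \ref{inverse} we pass from presheaves back to ad
theories. Sections \ref{proofmain} and \ref{proofthom} complete the proofs of
the two theorems.

\subsection*{Notations}
For a small symmetric monoidal category $\mathcal B$, we write
$\PSh(\mathcal B)$ for the $\infty$-category of presheaves of spaces, with Day
convolution, and $h_b$ for the presheaf represented by $b$. Simplicial
presheaves have the projective model structure. The nerve is denoted by $N$ and
the fundamental groupoid by $\Pi$. We use \cite{HA} for higher algebra and
\cite{RS} for the homotopy theory of semisimplicial Kan sets.

\section{Some conventions}
\label{conv}

We use the definitions of \cite[Sections 3 and 18]{LM1}, as modified in
\cite[Sections 2 and 3]{LM2}. A {\it $\Z$-graded category} $\A$ is a small
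category with an involution $i$, an $i$-invariant dimension functor
$x\mapsto|x|$ to the poset $\Z$, and an $i$-invariant section
$n\mapsto\emptyset_n$ of this functor. For a pair of ball complexes,
$\Cell(K,L)$ is the $\Z$-graded category of oriented cells of $K$ not in $L$,
together with the $\emptyset_n$. A {\it pre $K$-ad} of degree $k$ is a functor
$\Cell(K)\to\A$ which lowers dimensions by $k$ and commutes with $i$ and
$\emptyset$.

An {\it ad theory} singles out certain pre-ads, called ads. They are preserved
by $i$, by isomorphisms of ball complexes and by restriction. They include the
trivial pre-ads, and a pre-ad is an ad if it is one on each closed cell. A
$(K,L)$-ad is a $K$-ad which is trivial on $L$. There are three further axioms.

\begin{itemize}
\item {\it Reindexing.} An isomorphism $\Cell(K,L)\to\Cell(K',L')$ which lowers
dimensions by $k$ and multiplies incidence numbers by $(-1)^k$ induces a
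bijection of ads.
\item {\it Gluing.} For each ad on a subdivision $K'$ of $K$ there is a $K$-ad
which agrees with it on all common subcomplexes of $K$ and $K'$.
\item {\it Cylinder.} There is a natural map $J$ from $K$-ads to
$(K\times I)$-ads, preserving trivial ads, such that both ends of $J(F)$ are
$F$.
\end{itemize}

In a {\it multiplicative} ad theory, $\A$ has a strict monoidal structure
$\boxtimes$ which adds dimensions, commutes with $i$ in each variable, and has
$\emptyset$ as a zero. The unit is an ad, and the product of ads $F$ and $G$,
given by
\begin{equation}
\label{prod}
(F\boxtimes G)(\sigma\times\tau)=i^{\deg G\cdot\dim\sigma}
F(\sigma)\boxtimes G(\tau),
\end{equation}
is an ad. In a {\it commutative} ad theory there is also a natural symmetry
$\gamma:x\boxtimes y\to i^{|x||y|}y\boxtimes x$, compatible with $i$ and
$\emptyset$ and satisfying the permutative axioms, and every pre-ad isomorphic
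to an ad is an ad. Strict morphisms are functors which preserve all of the
structure and take ads to ads.

We make three conventions explicit. First, there is exactly one morphism
$\emptyset_n\to x$ when $n<|x|$. This holds in the examples of
\cite{LM1,LM2}, and it underlies the identification of pre $(K,L)$-ads with
functors on $\Cell(K,L)$ made after \cite[Definition 3.8]{LM1}. Second,
isomorphisms of pre-ads commute with $i$ and $\emptyset$. Third, \eqref{prod}
applies to morphisms as well as objects.

\section{Shapes}
\label{shapes}

The reindexing axiom says that an ad sees only the based cellular chain complex
$\cl(K,L)$. We therefore use these complexes as the indexing objects. Write
$\Z[n]$ for $\Z$ in degree $n$, and $P[n]$ for $\Z[n]\otimes P$.

\begin{definition}
(i) A {\it shape} is a chain complex with a basis specified up to signs, which
is isomorphic as such to some $\cl(K,L)[n]$, $n\in\Z$. The basis elements up to
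sign are its {\it cells}; each cell has two {\it generators}.

(ii) A {\it morphism} of shapes is a chain map which takes each generator to a
generator or to zero, and is injective on the cells that it does not kill.
\end{definition}

Shapes form an essentially small category $\cP$ with a zero object. It is
symmetric monoidal under the tensor product, with the Koszul sign. We often
write $K$ for $\cl(K)$ inside a tensor product.

The cells of a shape $P$ form a poset, also denoted by $P$, generated by the
relation ``occurs in the boundary of''; for $\cl(K,L)$ this is inclusion of
cells. Downward closed subsets are called {\it closed} and their complements
{\it open}. A closed subset spans a subshape $P_0$, and its complement is the
set of cells of the quotient shape $P/P_0$. Every morphism is the projection
onto an open subset followed by an isomorphism onto a closed subset.

\begin{definition}
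(i) A shape is {\it principal} if it has a greatest cell.

(ii) Let $E=\cl(I,\{0\})$. A closed inclusion $P_0\subset P$ is an
{\it elementary expansion} if $P/P_0\cong E[n]$ for some $n$.
\end{definition}

\begin{definition}
A {\it Kan sheaf} is a presheaf of sets $A$ on $\cP$ such that

(K1) $A(P)=\lim_{p\in P}A(P_{\leq p})$; in particular $A(0)$ is a point, and
every $A(P)$ is based,

(K2) $A(P/P_0)$ is the fiber of $A(P)\to A(P_0)$ for each closed $P_0$, and

(K3) $A(P)\to A(P_0)$ is onto for each elementary expansion.
\end{definition}

Define $\Cell(P)$ in the same way as $\Cell(K,L)$, with generators in place of
oriented cells. This is a functor of $P$, killed cells being sent to
$\emptyset$. Given an ad theory $A$, let $A(P)$ be the set of
dimension-preserving functors $\Cell(P)\to\A$ which become $(K,L)$-ads of degree
$k$ under an isomorphism $P\cong\cl(K,L)[-k]$. By the reindexing axiom this
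does not depend on the isomorphism.

\begin{prop}
For each ad theory, $P\mapsto A(P)$ is a Kan sheaf.
\end{prop}

\begin{proof}
A closed subset of $\cl(K,L)$ is a complex $K_0$ with $L\subset K_0\subset K$.
The two associated maps restrict an ad to $K_0$ and regard a $(K,K_0)$-ad as a
$(K,L)$-ad. So $A$ is a presheaf satisfying (K2), and (K1) holds because ads are
detected on closed cells.

For (K3), suppose $K=K_0\cup\{\tau,\sigma\}$ with $\tau$ a facet of $\sigma$,
and let $F$ be a $(K_0,L)$-ad. The closure $D$ of $\partial\sigma-\tau$ is a PL
ball. Hence $D\times I$ is isomorphic to a subdivision of $\sigma$ by a map
which is the identity from $D\times0$ to $D$. Gluing $J(F|_D)$ gives a
$\sigma$-ad which extends $F|_D$, and hence an extension of $F$.
\end{proof}

\section{Local presheaves}
\label{local}

\begin{definition}
An object $X$ of $\PSh(\cP)$ is {\it local} if $X(0)$ and all $X(E\otimes P)$
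are contractible, and
\[
X(P/P_0)\to X(P)\to X(P_0)
\]
is a fiber sequence for each closed $P_0\subset P$. Let $\cD$ be the
$\infty$-category of local presheaves.
\end{definition}

These are the objects which are local for the maps
\begin{equation}
\label{maps}
\varnothing\to h_0,\qquad h_0\to h_{E\otimes P},\qquad
h_P\amalg_{h_{P_0}}h_0\to h_{P/P_0}.
\end{equation}
This set of maps is stable under tensoring with representables. Hence $\cD$ is
presentably symmetric monoidal and the localization $L:\PSh(\cP)\to\cD$ is
symmetric monoidal \cite[Proposition 2.2.1.9]{HA}. Write $\br P=Lh_P$, and
$\one=\br\Z$ for the unit.

\begin{prop}
\label{D}
{\rm (i)} $\cD$ is stable, and the mapping spectrum functor
$\mathrm{map}(\one,-)$ induces a symmetric monoidal equivalence
$\cD\simeq\Mod(R)$, where $R$ is the $E_\infty$ ring of endomorphisms of $\one$.

{\rm (ii)} $\br P\simeq\colim_{p\in P}\br{P_{\leq p}}$, and elementary
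expansions become equivalences in $\cD$.

{\rm (iii)} $L$ inverts every map of presheaves which is an equivalence on $0$
and on all principal shapes.
\end{prop}

\begin{proof}
Part (i). The terminal presheaf $h_0$ is initial in $\cD$. The sequence
$P\to E\otimes P\to P[1]$ gives $\Omega X(P)\simeq X(P[1])$, so $\Omega$ is an
equivalence of $\cD$ and $\cD$ is stable \cite[Corollary 1.4.2.27]{HA}. We have
$\br{\Z[n]}\simeq\Sigma^n\one$, and each $\br P$ is a finite extension of such
objects, so $\one$ generates. It is compact because local presheaves are closed
under filtered colimits. Now apply \cite[Proposition 7.1.2.7]{HA}.

Part (ii). The first claim is trivial for $0$ and for principal shapes. In
general let $p$ be maximal in $P$. The maps $\br{P_{<p}}\to\br{P_{\leq p}}$ and
$\br{P-p}\to\br P$ have the same cofiber, so they form a pushout square. The
nerves of the four posets also form a pushout, and the claim follows by
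induction. The second claim holds because $\br{E[n]}=0$.

Part (iii). Let $\cP'$ be the full subcategory on $0$ and the principal shapes.
The image of a map from an object of $\cP'$ to $P$ is $0$ or some
$P_{\leq p}$. So the poset $P\cup\{0\}$ is reflective, hence cofinal, in
$\cP'_{/P}$. By (ii), local presheaves are therefore right Kan extended from
$\cP'$, and the claim follows.
\end{proof}

Next we compute $L$ by Quinn's formula. For a presheaf $X$ let
\[
SX(P)=|X(P\otimes\Delta^\bullet)|
\]
be the realization of the indicated semisimplicial space, and let
$\eta_X:X\to SX$ be the inclusion of the $0$-simplices. If $X$ is local then
$\eta_X$ is an equivalence, since face inclusions of simplices, tensored with
$P$, are composites of elementary expansions.

\begin{lemma}
\label{S}
If $SX$ is local then $\eta_X$ exhibits $SX$ as $LX$.
\end{lemma}

\begin{proof}
Factor $\eta_X$ as $X\xrightarrow{\ell}LX\xrightarrow{g}SX$. The maps $S\eta_X$
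and $\eta_{SX}$ differ by the automorphism of $SSX$ which exchanges the two
simplex variables. So $Sg\circ S\ell$ is an equivalence. Also
$S\ell\circ g\circ\ell\simeq\eta_{LX}\circ\ell$, and the target is local, so
$S\ell\circ g\simeq\eta_{LX}$ is an equivalence. Hence $S\ell$ and $g$ are
equivalences.
\end{proof}

\begin{prop}
\label{kan}
Let $A$ be a Kan sheaf. For closed $P_0\subset P$, the map
$A(P\otimes\Delta^\bullet)\to A(P_0\otimes\Delta^\bullet)$ is a Kan fibration.
Moreover $LA\simeq SA$. In particular $\pi_nLA$ is the set of bordism classes in
$A(\Z[n])$.
\end{prop}

\begin{proof}
Let $\Lambda$ be a horn of $\Delta^n$. The inclusion
\begin{equation}
\label{horn}
P\otimes\Lambda\cup P_0\otimes\Delta^n\subset P\otimes\Delta^n
\end{equation}
is a composite of elementary expansions, one for each cell of $P/P_0$ in order
of increasing degree. So (K1) and (K3) give the first claim. Taking $P_0=0$
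shows that source and target are Kan, and by (K2) the fiber is
$A(P/P_0\otimes\Delta^\bullet)$. Thus $SA$ has the required fiber sequences.
The inclusion
$E\otimes P\otimes\partial\Delta^n\subset E\otimes P\otimes\Delta^n$ is also a
composite of elementary expansions, so $SA(E\otimes P)$ is contractible. Now
apply Lemma \ref{S}.
\end{proof}

\section{Products}
\label{products}

Suppose that the ads of $A$ are closed under isomorphism. Then $A(P)$ is the
set of objects of a groupoid, whose nerve we denote by $NA(P)$.

\begin{lemma}
\label{nerve}
The map $SA\to SNA$ is an equivalence. Hence so is $LA\to LNA$.
\end{lemma}

\begin{proof}
Let $F\in A(P)$ and let $P_0$ be closed. An isomorphism out of $F|_{P_0}$
extends to one out of $F$: use identity maps on the remaining cells and
transport the structure. Therefore the first vertex map
$N_qA(P\otimes\Delta^\bullet)\to A(P\otimes\Delta^\bullet)$ has the lifting
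property for all $\partial\Delta^n\subset\Delta^n$, and is an equivalence.
Realize in the $q$ direction and apply Lemma \ref{S}.
\end{proof}

In terms of shapes, \eqref{prod} becomes
\[
(F\boxtimes G)(a\otimes b)=F(a)\boxtimes G(b),
\]
since its sign is the Koszul sign for moving $\Z[-\deg G]$ past $\sigma$. So a
multiplicative ad theory is a monoid for Day convolution. If $t$ is the
symmetry of $\cP$, then
\[
t^*(G\boxtimes F)(a\otimes b)=i^{|a||b|}G(b)\boxtimes F(a).
\]
Thus in a commutative ad theory $\gamma$ is a natural isomorphism
$F\boxtimes G\cong t^*(G\boxtimes F)$. As for ordinary permutative categories
\cite{May}, the permutative axioms say that this extends the monoid structure
of $NA$ to an action of the Barratt--Eccles operad $\{E\Sigma_j\}$.

\begin{notation}
\label{cases}
We treat the three cases of Theorem \ref{main} together. Let $\cO$ be the
trivial, associative or Barratt--Eccles operad respectively, and let $\Ad_\cO$
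be the corresponding category of ad theories. Let $\underline A$ be the
discrete presheaf $A$ in the first two cases and $NA$ in the third. It is an
$\cO$-algebra in simplicial presheaves. Define
\[
\bQ:\Ad_\cO\to\Alg_\cO(\cD),\qquad \bQ(A)=L\underline A.
\]
\end{notation}

By Proposition \ref{kan} and Lemma \ref{nerve}, $\bQ$ inverts exactly the
morphisms in $W$.

\begin{prop}
\label{compare}
The spectrum $\mathrm{map}(\one,\bQ(A))$ is naturally equivalent to $\bM(A)$. If
$A$ is multiplicative or commutative, this is an equivalence of associative
ring spectra.
\end{prop}

\begin{proof}
Let $T^n=\cl(\Delta^n)[-1]$. For a simplicial presheaf $X$, let $\bM(X)_k$ be
the based realization of
\[
(n_1,\ldots,n_k)\mapsto X(T^{n_1}\otimes\cdots\otimes T^{n_k})/X(0).
\]
Let $\Sigma_k$ permute the factors, and use the projection $T^1\to\Z$ onto the
top cell to define suspension maps. Concatenation of factors makes $\bM$ a lax
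symmetric monoidal functor to symmetric spectra. When $X$ is an ad theory,
moving the factors $\Z[-1]$ to the front gives the definitions of
\cite[Sections 17 and 18]{LM1}: a permutation acquires its sign, and the product
is \eqref{prod}.

The functor $\bM$ preserves levelwise equivalences, so it induces a lax
symmetric monoidal functor from $\PSh(\cP)$ to spectra. If $X(0)$ is
contractible then $\bM(X)_k\simeq(S^kX)(\Z[-k])$, where $S^k$ is the $k$-th
iterate of $S$. Hence the maps
\[
\bM(A)\to\bM(\underline A)\to\bM(\bQ(A)),
\]
which preserve products, are equivalences in all levels $k\geq1$.

Let $X$ be local. All face maps of $X(T^\bullet\otimes P)$ are equivalences, and
$X(P)$ is the fiber of $X(T^1\otimes P)\to X(T^0\otimes P)^2$, so
$X(P)\simeq\Omega|X(T^\bullet\otimes P)|$. Thus $\bM(X)$ is an $\Omega$-spectrum
with $k$-th space $X(\Z[-k])$, and $\bM$ is exact on $\cD$. The functor
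$\mathrm{map}(\one,-)$ is initial among exact lax symmetric monoidal functors to
spectra \cite[Section 6]{Ni}. The resulting transformation to $\bM|_\cD$
preserves the unit, so by the Yoneda lemma it is the identity on zeroth spaces.
By exactness it is an equivalence.
\end{proof}

\begin{remark}
\label{natural}
(i) For commutative $A$, the object $\bQ(A)$ depends only on the lax symmetric
monoidal presheaf of groupoids formed by the ads. So $\bQ$ extends to the
$(2,1)$-category whose morphisms are strong symmetric monoidal functors
preserving ads and whose 2-morphisms are monoidal natural isomorphisms, all data
being required to commute with $i$ and $\emptyset$.

(ii) Closure under isomorphism cannot be dropped from the definition of a
commutative ad theory. Take the ad theory of a noncommutative ring $C$
\cite[Example 3.12]{LM1}, and enlarge its target category so that there is one
morphism $x\to y$ whenever $|x|\leq|y|$. All the other conditions then hold,
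but the bordism ring is $C$.
\end{remark}

\section{The unit and PL bordism}
\label{PL}

We need two facts from PL topology. The first is {\it amalgamation}
\cite[Lemma II.1.2]{BRS}: if a family of compact PL manifolds forms an ad (a
mock bundle) over a ball complex $K$, and $|K|$ is a PL manifold, then their
union is a PL manifold whose boundary is the part over $\partial|K|$.

The second is {\it extension}: a ball complex structure on the boundary of a
compact PL manifold extends over the manifold. To see this, give a collar the
product structure, and triangulate the rest so as to subdivide the inner end of
the collar. If the boundary was triangulated, starring the cells not in the
boundary gives a triangulation in which the boundary is full and no simplex
meets two boundary components.

Let $\ad_\SPL$ be the ad theory of compact oriented PL manifolds in Euclidean
spaces. It is defined as in \cite[Section 6]{LM1}, and its isomorphisms are the
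orientation-preserving PL homeomorphisms. Gluing is amalgamation, $J$ is the
product with $I$, and the Cartesian product makes the theory commutative. We
give $\bM_\SPL=\bM(\ad_\SPL)$ the $E_\infty$ structure provided by Proposition
\ref{compare}. The aim of this section is

\begin{thm}
\label{unit}
The unit map $\one\to\bQ(\ad_\SPL)$ is an equivalence. Hence $R\simeq\bM_\SPL$
as $E_\infty$ rings.
\end{thm}

For the proof we use a triangulated version of $\ad_\SPL$.

\begin{definition}
An element of $B(P)$ is a pair $(M,z)$ as follows. $M$ is a finite simplicial
complex with a simplicial map to the order complex of $P$, and the vertices over
each cell $p$ are named $(p,1),\ldots,(p,n_p)$. The part $M_p$ over
$P_{\leq p}$ is a (possibly empty) combinatorial manifold of dimension $\deg p$,
whose boundary is the part over $P_{<p}$. Finally, $z$ is a chain map from $P$
to the simplicial chains of $M$ which takes each generator of $p$ to a
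fundamental cycle of $(M_p,\partial M_p)$.
\end{definition}

Restriction and extension by the empty manifold make $B$ a presheaf. For a ball
complex $K$, the barycentric subdivision of $K$ is an element
$\tau_K\in B(\cl(K))$. Let $u:\one\to LB$ be the map given by
$\tau_{\mathrm{pt}}$.

\begin{lemma}
\label{B}
{\rm (i)} $B$ is a Kan sheaf.

{\rm (ii)} There is an equivalence $LB\to\bQ(\ad_\SPL)$ which takes $u$ to the
unit.

{\rm (iii)} Let $P_0\subset P$ be an elementary expansion with new cells $q<p$,
where $p$ is greatest and $q$ is minimal of degree $n$. Let $(M,z)\in B(P_0)$.
Then $M$ is a closed $n$-manifold, and the composite
\[
\br{\Z[n]}\xrightarrow{q}\br P\simeq\br{P_0}\xrightarrow{(M,z)}LB
\]
is the bordism class of $M$ with some orientation.
\end{lemma}

\begin{proof}
Part (i). Each simplex of $M$ lies in a smallest $M_p$, which gives (K1), and
(K2) is clear. For (K3), let $q<p$ be the new cells, with generators $b,a$
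chosen so that $\partial a=b+w$ with $w\in P_0$. Given $(M,z)\in B(P_0)$, let
$V$ be the part of $M$ over $P_{<p}-q$. In a ball complex which represents $P$,
these cells and the empty ones in $\partial p$ form a PL ball with boundary
$\partial q$. By amalgamation $V$ is a manifold whose boundary is the part over
$P_{<q}$, and $z(w)$ is a fundamental cycle for it. Put
\[
M_p=V\times I,\qquad M_q=\partial V\times I\cup V\times1,
\]
attached along $V\times0$. Triangulate by starring the product cells not in
$V\times0$, in order of increasing dimension. Place the new vertices in $M_q$
over $q$ and the others over $p$. Let $z(a)$ be the fundamental cycle whose
boundary is $z(w)$ on $V\times0$, and let $z(b)=\partial z(a)-z(w)$. This is the
required extension.

Part (iii) follows, since in that case $V=M$ and $M_q=M\times1$.

Part (ii). Forgetting triangulations, and choosing embeddings in Euclidean
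space, gives a pseudonatural map from $B$ to the presheaf of groupoids of
$\ad_\SPL$. So there is a map $B\to N\ad_\SPL$ in $\PSh(\cP)$. It is bijective
on bordism classes, because triangulations extend over bordisms. Apply
Proposition \ref{kan} and Lemma \ref{nerve}.
\end{proof}

The next step is to construct a left inverse of $u$. Let $(M,z)\in B(P)$. Let
$C$ be the augmented cochain complex of the full simplex on the vertices of
$M$. Its cells are the duals $s^*$ of the simplices $s$, including the empty
simplex, and we put $s^*$ in degree $-\dim s$. It is a shifted tensor power of
$E$, and hence a shape. The cells $s^*\otimes p$ for which $s$ is nonempty and
not a simplex of $M_p$ form a closed subset of $C\otimes P$.

\begin{definition}
Let $C(M)$ be the quotient of $C\otimes P$ by this closed subset. Let
$M^\vee\subset C(M)$ be the closed subset of cells with $s$ nonempty. Define a
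chain map $\epsilon:M^\vee\to\Z$ by evaluation:
$\epsilon(s^*\otimes a)=s^*(z(a))$.
\end{definition}

Thus $C(M)$ and $M^\vee$ are shapes, and there is a sequence
\begin{equation}
\label{seq1}
M^\vee\to C(M)\to P[1].
\end{equation}
So far we have not used that the $M_p$ are manifolds. That hypothesis gives
$M^\vee$ a second, quite different, realization by a ball complex.

\begin{lemma}
\label{dual}
There is a ball complex $K$ with $|K|=|M|$ and an isomorphism of shapes
$M^\vee\cong\cl(K)$ which takes $\epsilon$ to the augmentation.
\end{lemma}

\begin{proof}
For a nonempty simplex $s$ of $M_p$, let $D(s,p)$ be its dual cone in the
barycentric subdivision of $M_p$. The link of $s$ in $M_p$ is a PL sphere or
ball, so $D(s,p)$ is a PL ball of dimension $\deg p-\dim s$. Its boundary is the
union of the $D(t,q)$ with $t\supset s$, $q\leq p$ and $(t,q)\neq(s,p)$. Its
interior is the union of the open barycentric simplices
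$s=s_0\subset\cdots\subset s_r$ for which $s_r$ is in $M_p$ but not in
$\partial M_p$. These interiors partition $|M|$. So the $D(s,p)$ form a ball
complex $K$ with the same graded poset as $M^\vee$.

On generators of degree $0$ the map $\epsilon$ is $\pm1$, and this determines
the isomorphism in degree $0$. Suppose it is defined below degree $m$. The
boundary of a generator of degree $m$ becomes a reduced cycle on the boundary
sphere of the corresponding ball, with all coefficients $\pm1$. It is therefore
the boundary of that ball with exactly one of its orientations.
\end{proof}

Let $M^\vee_+$ be the augmented complex of $(M^\vee,\epsilon)$, with one new
cell in degree $-1$. By Lemma \ref{dual} it is isomorphic to
$\cl(\mathrm{Cone}(K),K)[-1]$, so it is a shape. We have a second sequence
\begin{equation}
\label{seq2}
\Z[-1]\to M^\vee_+\to M^\vee.
\end{equation}
In $\cD$, \eqref{seq1} and \eqref{seq2} are cofiber sequences. Their connecting
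maps give
\begin{equation}
\label{transfer}
\br P\simeq\Sigma^{-1}\br{P[1]}\to\br{M^\vee}\to\Sigma\br{\Z[-1]}\simeq\one.
\end{equation}
One should think of the first map as the transfer of the mock bundle $M$ and of
the second as the projection of $M$ to a point.

\begin{proof}[Proof of Theorem \ref{unit}]
By Lemma \ref{B}(ii) it suffices to show that $u$ is an equivalence.

Let $f:P'\to P$ be a morphism and let $M'=f^*M$. Then $M'_p$ is $M_{f(p)}$, or
is empty if $f$ kills $p$. So $s^*\otimes a\mapsto s^*\otimes f(a)$ is a morphism
of shapes $C(M')\to C(M)$. It covers $f[1]$ and restricts to an injection
$(M')^\vee\to M^\vee$ which preserves $\epsilon$. Thus \eqref{seq1} and
\eqref{seq2} are functors on the category of elements of $B$, and
\eqref{transfer} is a natural transformation to the constant functor $\one$.
The colimit of $\br P$ over this category is $LB$, so we obtain
\[
r:LB\to\one.
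\]
For $\tau_{\mathrm{pt}}$, the middle terms of both sequences are shifts of $E$,
so both connecting maps are equivalences. Hence $ru$ is an equivalence, and $u$
is injective on homotopy groups.

The group $\pi_nLB=\Omega_n^\SPL$ is generated by connected manifolds. So let
$(M,z)\in B(\Z[n])$ be connected, with $M^\vee\cong\cl(K)$. Let $P$ be the
augmented cochain complex of the disjoint union of $M$ and a vertex $v$, graded
as above and tensored with $\Z[n]$. It is a quotient of a shifted tensor power
of $E$, hence a shape. It is an elementary expansion of $M^\vee$, with $v^*$
minimal and the dual of the empty simplex greatest. By Lemma \ref{B}(iii),
$\pm[M]$ is in the image of the map $\br{\cl(K)}\to LB$ given by $\tau_K$. But
$\tau_K$ extends to $\tau_{\mathrm{Cone}(K)}$, and the cone is obtained from its
vertex by elementary expansions. So this map factors through $u$, and $u$ is
onto on homotopy groups.
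\end{proof}

For later use we record a consequence.

\begin{prop}
\label{cells}
There is a natural symmetric monoidal equivalence
\[
\br{\cl(K,L)}\simeq(|K|/|L|)\wedge\one
\]
of functors on pairs of ball complexes. It takes
$\tau_K:\br{\cl(K)}\to LB\simeq\one$ to the projection
$|K|_+\wedge\one\to\one$.
\end{prop}

\begin{proof}
Let $\mathcal B$ be the category of ball complexes with a greatest cell. The
image of $\tau_\sigma$ in $\ad_\SPL$ is the ad which takes each cell to itself.
These ads are compatible with inclusions and products, up to the evident
coherent isomorphisms. By Theorem \ref{unit} they give a symmetric monoidal
transformation $\br{\cl(\sigma)}\to\one$ of functors on $\mathcal B$.

We show that it is an equivalence by induction on $\dim\sigma$, the case of a
point being clear. Let $D$ be the complement in $\partial\sigma$ of an open
facet. By Proposition \ref{D}(ii) and the inductive hypothesis,
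\[
\br{\cl(\sigma)}\simeq\br{\cl(D)}\simeq\colim_{\rho\in D}\one
=|D|_+\wedge\one\simeq\one,
\]
and this composite is $\tau_\sigma$.

Extend both functors by colimits to symmetric monoidal functors on
$\PSh(\mathcal B)$. A ball complex $K$ determines the presheaf
$\colim_{\sigma\in K}h_\sigma$, and this construction takes products to Day
convolutions. The two extensions take this presheaf to $\br{\cl(K)}$ and
$|K|_+\wedge\one$. For pairs, pass to cofibers.
\end{proof}

\section{From presheaves to ad theories}
\label{inverse}

In this section we construct an ad theory from a suitable $\cO$-algebra $X$ in
simplicial presheaves on $\cP$. The idea is to resolve $X$ by an algebra whose
values are groupoids, and to use its category of elements as the target
category.

Let $\cC$ be the symmetric monoidal category of principal shapes and injective
morphisms. For $c\in\cC$, let $\partial c$ be the complement of the greatest
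cell. For a shape $P$ let $H(P)$ be the simplicial presheaf on $\cC$ with
\[
H(P)_n=\coprod_{p_0\leq\cdots\leq p_n}h_{P_{\leq p_0}}.
\]
This is the standard homotopy colimit of the $h_{P_{\leq p}}$. For closed
$P_0\subset P$, the map $H(P_0)\to H(P)$ is a cofibration, and it is a composite
of pushouts of maps $H(\partial c)\to H(c)$.

If $\mathcal G$ is a presheaf of groupoids, a map $H(P)\to N\mathcal G$ is a
family of objects $y_p\in\mathcal G(P_{\leq p})$ with isomorphisms
$\phi_{qp}:y_q\to y_p|_{P_{\leq q}}$ for $q\leq p$ which satisfy the cocycle
condition. We call this a {\it coherent family} on $P$.

\begin{definition}
\label{good}
A simplicial presheaf $X$ on $\cP$ is {\it good} if it is levelwise Kan and

(a) for each elementary expansion $P_0\subset P$, every map
$H(P_0)\to X|_\cC$ extends to $H(P)$, and

(b) for each $n$, the sequence
$\pi_0X(E[n])\to\pi_0X(\Z[n])\to\pi_nLX\to0$ is exact.
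\end{definition}

\begin{lemma}
\label{goodex}
A levelwise Kan presheaf is good if it is local, or if it is levelwise
equivalent to $\underline A$ for some $A\in\Ad_\cO$.
\end{lemma}

\begin{proof}
The map $\Map(H(P),X|_\cC)\to\Map(H(P_0),X|_\cC)$ is a Kan fibration, so (a)
says that it is onto on $\pi_0$. In particular goodness is invariant under
levelwise equivalence. For local $X$ this map is an equivalence by Proposition
\ref{D}(ii), and (b) is clear.

Let $(F_p,\phi_{qp})$ be a coherent family for $\underline A$. For generators
$b,a$ of cells $q<p$ put
\begin{equation}
\label{strict}
F(a)=F_p(a),\qquad F(b\to a)=F_p(b\to a)\circ\phi_{qp}(b).
\end{equation}
The $\phi_{qp}$ identify $F|_{P_{\leq p}}$ with $F_p$; when $\underline A$ is
discrete they are identities. So $F$ is an ad, and the family is isomorphic to
the one defined by $F$. Now (a) follows from (K3). Condition (b) follows from
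Proposition \ref{kan} and Lemma \ref{nerve}, since an ad on $E[n]$ is a
nullbordism.
\end{proof}

For the rest of this section we fix a good $\cO$-algebra $X$. Apply the small
object argument, in $\cO$-algebras in simplicial presheaves on $\cC$, to the
map from the initial algebra to $X|_\cC$. As generating maps use the free
algebra maps on
\begin{equation}
\label{gen}
H(\partial c)\to H(c)\qquad\text{and}\qquad
h_c\times\Lambda^n_j\to h_c\times\Delta^n.
\end{equation}
The result is a map of algebras $Y\to X|_\cC$, functorial in $X$. It is a
levelwise Kan fibration with the right lifting property for all
$H(P_0)\to H(P)$.

\begin{lemma}
\label{Y}
{\rm (i)} $Y\to N\Pi Y$ is a levelwise trivial fibration.

{\rm (ii)} $\Aut(c)$ acts freely on the vertices of $Y(c)$.
\end{lemma}

\begin{proof}
Both statements concern the restriction of $Y$ to the maximal subgroupoid
$\cC^\simeq$. Write $h^\circ_c$ for the representable presheaves on
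$\cC^\simeq$. The restriction of $h_c$ is $\coprod_{p\in c}h^\circ_{c_{\leq p}}$.
Since $(c\otimes c')_{\leq(p,p')}=c_{\leq p}\otimes c'_{\leq p'}$, restriction
is strong symmetric monoidal. It preserves colimits, so it preserves free
algebras and colimits of algebras.

Part (i). The restriction of $H(c)$ is
$\coprod_{p\in c}h^\circ_{c_{\leq p}}\times N(c_{\geq p})$, and similarly for
$H(\partial c)$. All these nerves are contractible. So the first map in
\eqref{gen} restricts to the sum of a trivial cofibration and the map
$\varnothing\to h^\circ_c$, and the second restricts to a trivial cofibration.
Attaching the summands $h^\circ_c$ first, we find a trivial cofibration of
algebras
\[
\coprod_{j\geq0}\cO(j)\times_{\Sigma_j}G^{\otimes j}\to Y|_{\cC^\simeq},
\]
where $G$ is a sum of representables. Each $G^{\otimes j}$ is again a sum of
representables, so the values of the source are nerves of groupoids. Hence each
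$Y(c)$ is a Kan complex with no homotopy above dimension $1$, which gives (i).

Part (ii). Colimits of algebras are formed separately in each simplicial
degree. In degree $0$ the operad is trivial or associative, and the maps
\eqref{gen} restrict to inclusions whose complements are sums of
representables. So the vertices of $Y|_{\cC^\simeq}$ form a sum of
representables, or the free monoid on such a sum, which is again a sum of
representables.
\end{proof}

Consider triples $(c,a,y)$, where $c\in\cC$, $a$ is a generator of the greatest
cell of $c$, and $y$ is a vertex of $Y(c)$. An isomorphism of triples is an
isomorphism of shapes which preserves $a$ and $y$. By Lemma \ref{Y}(ii) there is
at most one between two triples. We may therefore identify isomorphic triples,
and we write $[c,a,y]$ for the class.

\begin{definition}
(i) The objects of $\A_X$ are the $[c,a,y]$, of dimension $\deg a$, and objects
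$\emptyset_n$. A morphism $[c',a',y']\to[c,a,y]$ is a pair $(f,\phi)$, with
$f:c'\to c$ in $\cC$ and $\phi:y'\to f^*y$ in $\Pi Y(c')$, such that $f(a')=a$
if $f$ is invertible. There is one morphism from $\emptyset_n$ to itself and to
each object of larger dimension, and there are no other morphisms. The
involution replaces $a$ by $-a$ and leaves $(f,\phi)$ unchanged.

(ii) Let $U$ be open in $P$ and let $(y_p,\phi_{qp})$ be a coherent family on
$U$ for $\Pi Y$. Define a pre-ad $F$ on $P$ to be $\emptyset$ outside $U$, and
put
\[
F(a)=[U_{\leq p},a,y_p],\qquad
F(b\to a)=(U_{\leq q}\subset U_{\leq p},\ \phi_{qp})
\]
for generators $b,a$ of cells $q<p$ of $U$. Let $A_X(P)$ be the set of these
pre-ads. We call $U$ the {\it support} of $F$.
\end{definition}

The family is determined by $F$. Indeed, a second family with the same pre-ad
differs from the first by automorphisms $g_p$ of $U_{\leq p}$ which fix the
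generators of $p$ and commute with the inclusions, and these are identities. So
\begin{equation}
\label{AX}
A_X(P)=\coprod_{U\subset P\text{ open}}\Hom(H(U),N\Pi Y).
\end{equation}
An isomorphism of pre-ads out of $F$ is given by unique pairs
$(\id,\psi_p:y_p\to y'_p)$, and its target is the pre-ad of the conjugated
family. Thus $A_X$ is closed under isomorphism, and \eqref{AX} also describes
$NA_X$ if $\Hom$ is replaced by $\Map$.

\begin{prop}
The sets $\ad^k(K,L)=A_X(\cl(K,L)[-k])$ define an object $A_X$ of $\Ad_\cO$,
functorially in $X$.
\end{prop}

\begin{proof}
Properties (K1) and (K2) are clear from \eqref{AX}. Together with functoriality
in $P$ they give all axioms of an ad theory except the cylinder and gluing
axioms; note that $i$ is induced by the automorphism $-1$ of $P$.

We next verify (K3). Let $P_0\subset P$ be an elementary expansion with new
cells $q<p$, and let an ad on $P_0$ be given by $H(U_0)\to N\Pi Y$. The set
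$U=U_0\cup\{q,p\}$ is open in $P$ and is an elementary expansion of $U_0$. Lift
the given map to $Y$ by Lemma \ref{Y}(i). Its image in $X$ extends over $H(U)$
by Definition \ref{good}(a), and the extension lifts to $Y$ relative to
$H(U_0)$. Projecting to $N\Pi Y$ gives the required ad.

For the cylinder axiom, let $A^\circ(c)\subset A_X(c)$ be the set of ads with
support $c$. This is a presheaf of sets on $\cC$, and $\Aut(c)$ acts freely on
$A^\circ(c)$ by Lemma \ref{Y}(ii). Filtering by the number of cells of $c$, we
see that $A^\circ$ is built by attaching copies of $h_c$ along the subpresheaf
of non-invertible maps. By induction over these attachments, \eqref{horn} for
$\partial c\subset c$ shows that the semisimplicial set
\[
n\mapsto\Hom(A^\circ,A_X(-\otimes\Delta^n))
\]
is Kan. The inclusion $A^\circ\subset A_X$ is a vertex $v$. Fill a
one-dimensional horn to get an edge $e$ starting at $v$, and then the horn with
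$d_0=d_1=e$ to get an edge $J$ from $v$ to $v$. If $F$ is an ad on $P$ with
support $U$, the $J(F|_{U_{\leq p}})$ fit together to an ad on $U\otimes I$.
Extending it trivially to $P\otimes I$ gives a natural cylinder.

For the gluing axiom, let $F$ be an ad on a subdivision $K'$ of $K$, and let
$K_0$ be the largest common subcomplex. Let $V$ be $K\times I$ with $K\times0$
subdivided as $K'$, and let $V_0=K'\cup K_0\times I$. The ads $F$ and
$J(F|_{K_0})$ define a $V_0$-ad. The inclusion $|V_0|\subset|V|$ is a homotopy
equivalence. By Propositions \ref{kan} and \ref{cells}, the map
\[
\ad^k(V\times\Delta^\bullet)\to\ad^k(V_0\times\Delta^\bullet)
\]
is a Kan fibration and an equivalence, so it is onto on vertices. Extend the
$V_0$-ad to $V$ and restrict to $K\times1$.

If $\cO$ is not trivial, define
\[
[c,a,y]\boxtimes[c',a',y']=[c\otimes c',a\otimes a',yy'],
\]
and similarly for morphisms, with $\emptyset$ as a zero. This is strictly
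associative and unital because isomorphic triples have been identified, and it
commutes with $i$ in each variable. The product of coherent families on $U$ and
$U'$ is a coherent family on $U\otimes U'$, so $A_X$ is multiplicative.

In the Barratt--Eccles case, the edge of $E\Sigma_2$ from the identity to the
transposition gives a natural isomorphism $\phi:yy'\to t^*(y'y)$ in $\Pi Y$.
Since $t(a\otimes a')=(-1)^{|a||a'|}a'\otimes a$, the pair $\gamma=(t,\phi)$ has
the source and target required of a symmetry, and it commutes with $i$. We let
$\gamma$ be the identity if one factor is $\emptyset$. The permutative axioms
hold because they hold for $t$ and each $E\Sigma_j$ is simply connected. So
$A_X$ is commutative. All of this structure is strictly natural in $Y$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{proofmain}

We compute the two composites of $A\mapsto\underline A$ and $X\mapsto A_X$.

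\begin{prop}
\label{one}
For good $\cO$-algebras $X$ there is a natural equivalence
$\bQ(A_X)\simeq LX$ in $\Alg_\cO(\cD)$.
\end{prop}

\begin{proof}
An object of $\Pi Y(c)$ gives a coherent family on $c$ by restriction. So there
are natural maps of $\cO$-algebras
\[
NA_X|_\cC\leftarrow Y\to X|_\cC.
\]
Left Kan extension $j_!:\PSh(\cC)\to\PSh(\cP)$ is symmetric monoidal. By
adjunction and Lemma \ref{nerve} we obtain natural maps in $\Alg_\cO(\cD)$
\begin{equation}
\label{zig}
\bQ(A_X)\simeq LNA_X\leftarrow Lj_!Y\to LX.
\end{equation}

Let $P$ be $0$ or principal. Every nonempty open subset of $P$ is principal, and
\[
j_!Y(P)\simeq j_!Y(0)\amalg\coprod_{\varnothing\neq U\subset P\text{ open}}Y(U).
\]
For a representable presheaf in place of $Y$ this is the factorization of
morphisms of shapes, and the general case follows by taking colimits. Let $Y^+$
be obtained from $j_!Y$ by collapsing the constant presheaf on $j_!Y(0)$ to a
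point. Constant presheaves are colimits of copies of $h_0$, so $L$ takes them to
zero, and $Lj_!Y\simeq LY^+$. By \eqref{AX} and Lemma \ref{Y}(i), the map
$Y^+\to NA_X$ is an equivalence on $0$ and on principal shapes. By Proposition
\ref{D}(iii), the left-pointing map in \eqref{zig} is an equivalence.

It remains to show that the resulting homomorphism $\pi_n\bQ(A_X)\to\pi_nLX$ is
bijective. A nontrivial ad on $\Z[n]$ is a vertex $y$ of $Y(\Z[n])$, and its
class goes to that of its image $x$ in $X(\Z[n])$. Every vertex $x$ lifts to
$Y$, so the map is onto by Definition \ref{good}(b). Suppose the class of $x$ is
zero. By Definition \ref{good}(b), the Kan fibration
\[
\Map(H(E[n]),X|_\cC)\to X(\Z[n])
\]
hits the component of $x$, and hence $x$ itself. Lifting a preimage to $Y$,
relative to $y$, gives a nullbordism of $y$ in $A_X$.
\end{proof}

\begin{prop}
\label{two}
Let $A\in\Ad_\cO$ and let $X\to\underline A$ be a levelwise trivial fibration of
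$\cO$-algebras. There is a natural strict morphism $\Phi:A_X\to A$, and it is in
$W$.
\end{prop}

\begin{proof}
Use a bar for the image in $\underline A$ of an object or morphism of $\Pi Y$.
Thus $\bar y$ is an ad and $\bar\phi$ is an isomorphism of ads, which is an
identity if $\underline A$ is discrete. Put
\[
\Phi[c,a,y]=\bar y(a),\qquad
\Phi(f,\phi)=\bar y(f(a')\to a)\circ\bar\phi(a'),\qquad
\Phi(\emptyset_n)=\emptyset_n.
\]
This is a functor by naturality of $\bar\phi$, and it commutes with $i$. It
preserves $\boxtimes$, the unit and $\gamma$, when these are present, because
$Y\to\underline A|_\cC$ is a map of $\cO$-algebras. It takes the ad of a
coherent family on $U$ to the trivial extension of the ad \eqref{strict}. So it
is a strict morphism. On bordism groups it takes the class of $y$ to that of
$\bar y$, which is the isomorphism in the proof of Proposition \ref{one}.
\end{proof}

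\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{D}(i), Proposition \ref{compare} and Theorem \ref{unit}, it
suffices to show that $\bQ$ induces an equivalence
$\Ad_\cO[W^{-1}]\to\Alg_\cO(\cD)$.

Let $\cM$ be the model category of $\cO$-algebras in simplicial presheaves on
$\cP$, with levelwise equivalences and fibrations. Since the symmetric groups
act freely on $\cO$, its underlying $\infty$-category is $\Alg_\cO(\PSh(\cP))$
\cite[Theorem 7.11]{PS}. Hence $L:\cM\to\Alg_\cO(\cD)$ is the localization of
$\cM$ at the maps which it inverts.

There are functorial maps
\[
X\leftarrow X^c\to X^\ell
\]
in $\cM$, where the first is a trivial fibration with cofibrant source, the
second is inverted by $L$, and $X^\ell$ is levelwise Kan and local. To construct
the second, represent the maps \eqref{maps} by cofibrations between cofibrant
presheaves. Apply the small object argument to the free algebra maps on their
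pushout products with $\partial\Delta^n\subset\Delta^n$ and on the generating
trivial cofibrations. The pushouts involved are homotopy pushouts, and $L$
preserves homotopy colimits of algebras and inverts these free maps.

By Lemma \ref{goodex} we may define $\Gamma:\cM\to\Ad_\cO$ by
$\Gamma(X)=A_{X^\ell}$. Proposition \ref{one} gives $\bQ\Gamma\simeq L$. So
$\Gamma$ takes the maps inverted by $L$ into $W$, and it induces a right inverse
$\Alg_\cO(\cD)\to\Ad_\cO[W^{-1}]$ of $\bQ$. For $A\in\Ad_\cO$ there are natural
morphisms
\[
A\xleftarrow{\ \Phi\ }A_{\underline A^c}\to A_{\underline A^\ell}
=\Gamma(\underline A).
\]
They are in $W$ by Propositions \ref{two} and \ref{one} respectively. So the
right inverse is also a left inverse.
\end{proof}

\section{Proof of Theorem \ref{thom}}
\label{proofthom}

Let $\fD=\coprod_kB\mathrm{PL}(D^k)$ be the classifying space for PL disk
bundles. It is an $E_\infty$ space under the Cartesian product of disks. Disk
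bundles and microbundles agree stably, so its group completion is
$\Z\times B\mathrm{PL}$. Let $\Pic(\Z)\subset\cP$ be the symmetric monoidal
groupoid of shapes with one cell. There are $E_\infty$ maps
\[
s:\fD\to\Pic(\mathbb S),\qquad o:\fD\to\Pic(\Z)
\]
which take a disk $D$ to $\Sigma^\infty D/\partial D$ and $H_*(D,\partial D)$.
Both extend over the group completion. The fiber of the extension of $o$ is
$B\SPL$, and the $E_\infty$ ring $M\SPL$ is the colimit of $s$ over this fiber.

\begin{lemma}
\label{orient}
The symmetric monoidal functors $s\wedge\one$ and $\br o$ from $\fD$ to $\cD$
are equivalent.
\end{lemma}

\begin{proof}
We first replace $\fD$ by a category of cellular objects. A {\it cellular disk
bundle} over a ball complex $K$ is a PL disk bundle $\xi$ with a ball complex
structure on its sphere bundle $S(\xi)$, in which the part over each cell of $K$
is a subcomplex. These form a groupoid $G(K)$. Adding the balls $D(\xi|_\sigma)$
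makes the total space $D(\xi)$ a ball complex, and so the external product of
cellular disk bundles is cellular. For contractible $K$, classifying maps give
$G(K)\to\Map(|K|,\fD)\simeq\fD$, compatibly with restrictions and products.

For contractible $K$ the induced map
\begin{equation}
\label{hyper}
|G(K\times\Delta^\bullet)|\to\fD
\end{equation}
is an equivalence. To see this, take a cellular disk bundle over
$K\times\partial\Delta^n$ and an extension of its classifying map over
$K\times\Delta^n$. The extension is realized by a PL disk bundle. The ball
complex structure extends over its sphere bundle, one cell of the base at a
time, by the extension property in Section \ref{PL}. Thus the maps
\[
G(K\times\Delta^n)\to
G(K\times\partial\Delta^n)\times_{\Map(\partial\Delta^n,\fD)}\fD
\]
are onto on $\pi_0$. This says that $G(K\times\Delta^\bullet)$ is a
semisimplicial hypercovering of $\fD$, and so its realization is $\fD$
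\cite[Section A.5]{SAG}.

Let $\cJ$ be the category of finite families $\bfn=(n_j)_{j\in J}$ of
non-negative integers. A morphism $(J',\bfn')\to(J,\bfn)$ is an injection
$J\subset J'$, off which $\bfn'$ is zero, together with face inclusions
$\Delta^{n'_j}\to\Delta^{n_j}$ for $j\in J$. It is symmetric monoidal under
disjoint union, and so is the functor
$\bfn\mapsto\Delta^\bfn=\prod_j\Delta^{n_j}$. Let $\cE$ be the symmetric
monoidal category of pairs $(\bfn,\xi)$ with $\xi\in G(\Delta^\bfn)$.
Classifying maps give a symmetric monoidal functor $\cE\to\fD$.

Let $\cI$ be the category of finite sets and injections. The classifying space
of $\cE$ is the colimit, over $J\in\cI$, of the realizations of the $J$-fold
semisimplicial spaces $\bfn\mapsto G(\Delta^\bfn)$. By \eqref{hyper} these map
to $\fD$ by equivalences for nonempty $J$. The nonempty sets form a
contractible, and hence cofinal, subcategory of $\cI$, as one sees from the maps
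$J\to J\amalg *\leftarrow *$. So $\fD$ is the localization of $\cE$ at all
morphisms, and it suffices to compare the two functors on $\cE$.

For $(\bfn,\xi)\in\cE$, the spectrum $s(\xi)$ is $\Sigma^\infty D(\xi)/S(\xi)$.
The cells of $D(\xi)$ not in $S(\xi)$ correspond to the cells of $\Delta^\bfn$,
and the homology cross product gives an isomorphism of shapes
\[
\cl(D(\xi),S(\xi))\cong o(\xi)\otimes\cl(\Delta^\bfn),
\]
which is natural and symmetric monoidal. Using Proposition \ref{cells} twice, we
obtain
\begin{equation}
\label{thomiso}
s(\xi)\wedge\one\simeq\br{\cl(D(\xi),S(\xi))}
\simeq\br{o(\xi)}\otimes\br{\cl(\Delta^\bfn)}\simeq\br{o(\xi)},
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thom}]
After group completion, Lemma \ref{orient} gives an $E_\infty$ nullhomotopy of
$B\SPL\to\Pic(\mathbb S)\to\Pic(R)$. By the universal property of Thom spectra
\cite[Theorem 3.5]{ACB}, such a nullhomotopy determines an $E_\infty$ map
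\[
\varphi:M\SPL\to R\simeq\bM_\SPL.
\]
The Pontryagin--Thom construction is an isomorphism
$\Omega_n^\SPL\to\pi_nM\SPL$ \cite{Wi}. So source and target of $\pi_n\varphi$
are isomorphic, and they are finitely generated. It therefore suffices to show
that $\pi_n\varphi$ is onto.

Let $K$ be an ordered triangulation of a closed connected oriented
$n$-manifold. For large $k$, embed it in the interior of an $(n+k)$-ball $V$ with
an oriented normal disk bundle $\xi$. Make $\xi$ cellular, and extend the ball
complex structure of $D(\xi)$ over $V$. Take the colimit of \eqref{thomiso} over
the simplices of $K$. This shows that the Thom class of $\xi$ defined by
$\varphi$ is, up to sign,
\[
\br{\cl(D(\xi),S(\xi))[-k]}\cong\br{\cl(K)}\xrightarrow{\tau_K}LB\simeq\one.
\]
By Proposition \ref{cells}, the Pontryagin--Thom collapse corresponds to the
projection of $P_0=\cl(V,\partial V)[-k]$ onto its open subset
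$\cl(D(\xi),S(\xi))[-k]$. So $\varphi$ takes the class of $K$, up to sign, to the
map $\Sigma^n\one\simeq\br{P_0}\to LB$ given by an element of $B(P_0)$ whose
total space is $|K|$.

Attach to $V$ an $(n+k)$-cell $q$ with boundary $\partial V$ and a cell $p$ with
boundary $V\cup q$, and call the result $V^+$. Lemma \ref{B}(iii) applies to
$P=\cl(V^+,\partial V)[-k]$, and $q:\br{\Z[n]}\to\br P$ is an equivalence by
Proposition \ref{cells}. Since $\pi_0R=\Z$, it agrees up to sign with the
previous identification $\Sigma^n\one\simeq\br{P_0}$. Hence $\pm[K]$ is in the
image of $\pi_n\varphi$, and these classes generate.
\end{proof}

\end{document}
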